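# Global well-posedness of the 3D defocusing cubic NLS with a rough potential at almost critical regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the defocusing cubic Schrödinger equation on $\mathbb R^3$ with a potential $V$ is globally well-posed in $H^s$ for all $\frac12<s<1$. The result covers every real $V\in\mathcal K_0+L^{3/2}+L^\infty$, with no sign, smallness or spectral condition, and every $V=\gamma|x|^{-2}$ with $\gamma>-\frac14$. It also holds in a space strictly larger than $\bigcup_{s>1/2}H^s$. That statement is new even for $V=0$, where we also prove scattering.

## 1. Introduction

We study
$$iu_t+\Delta u-Vu=|u|^2u,\qquad u(0)=u_0,\qquad (t,x)\in\mathbb R\times\mathbb R^3,\tag{1.1}$$
with $V=V(x)$ real. The scaling-critical regularity is $s=\frac12$.

### Known results

Let $\|V\|_{\mathcal K}=\sup_x\int|V(y)||x-y|^{-1}dy$, and let $\mathcal K_0$ be the closure in this norm of the bounded compactly supported functions. Hong [Ho] proved global well-posedness in $H^s$ for $s>\frac56$, assuming
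$$V\in L^\infty,\qquad \sum_{k\in\mathbb Z}2^{k/2}\|V\|_{L^2(|x|\sim2^k)}<\infty,\qquad \|V_-\|_{\mathcal K}<4\pi .\tag{1.2}$$
He named the range $s>\frac12$ and the class $\mathcal K_0$ as the goals. For $V=\gamma|x|^{-2}$ with $\gamma>0$, Deng, Song and Zhang [DSZ] treated radial data with $s>\frac{11}{13}$. They also indicate radial extensions to $\gamma>-\frac14$ and to $s>\frac57$. These are the best results I know for $V\neq0$.

For $V=0$ the threshold was lowered successively to $\frac{11}{13}$ [Bo], $\frac56$ [CKSTT1], $\frac45$ [CKSTT2], $\frac57$ [D1] and $\frac{49}{74}$ [Su]. Dodson [D2] reached $s>\frac12$ for radial data. Recently Su and Zhao [SZ] proved global well-posedness and scattering for all data in $H^s$, $s>\frac12$. Their proof uses the interaction Morawetz inequality, which is not available for general potentials. The large-data results at $s=\frac12$ need an a priori bound [KM] or additional assumptions on the data, as in [D3].

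### New results

Call a real measurable $V$ **admissible** if the following two conditions hold.

**(V1)** There are $C,c>0$ and $\lambda\ge0$ such that, for all $f\in H^1$,
$$\int|V||f|^2\le C\|f\|_{H^1}^2,\qquad q(f):=\int|\nabla f|^2+(V+\lambda)|f|^2\ge c\|f\|_{H^1}^2 .$$
Let $H=-\Delta+V+\lambda$ be the self-adjoint operator defined by $q$.

**(V2)** With $T_*=1$, for all $f\in L^2$,
$$\||V|^{1/2}e^{it\Delta}f\|_{L^2([0,T_*]\times\mathbb R^3)}+\||V|^{1/2}e^{-itH}f\|_{L^2([0,T_*]\times\mathbb R^3)}\le C\|f\|_2 .$$

Call $V$ **globally admissible** if (V2) holds for all $T_*\ge1$ with the same constant.

**Proposition 1.1.**

1. Let $V=V_0+V_\infty$, where $V_\infty\in L^\infty$ and $\int|V_0||f|^2\le\alpha\|\nabla f\|_2^2$ for some $\alpha<1$. Then $V$ is admissible. In particular, every real $V\in\mathcal K_0+L^{3/2}+L^\infty$ is admissible.
2. The potentials $\gamma|x|^{-2}$ with $\gamma>-\frac14$, and those satisfying (1.2), are globally admissible.

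*Proof.* (1) Condition (V1) is clear. Put $U=|V_0|^{1/2}$. For nonreal $\zeta$, the kernel of $(-\Delta-\zeta)^{-1}$ is bounded in modulus by $(4\pi|x-y|)^{-1}$. Hence
$$\|U(-\Delta-\zeta)^{-1}U\|\le\|U(-\Delta)^{-1}U\|\le\alpha .$$
The resolvent identity then gives $\|U(-\Delta+V_0-\zeta)^{-1}U\|\le\alpha/(1-\alpha)$. By Kato's smoothing theorem [Ka], these uniform bounds imply (V2) for $V_0$. Duhamel's formula on $[0,1]$ accounts for $V_\infty$.

An element of $\mathcal K_0+L^{3/2}$ is a bounded function plus terms of arbitrarily small $\mathcal K$ or $L^{3/2}$ norm. Those terms have small $\alpha$, by Schur's test and Sobolev's inequality respectively.

(2) For $\gamma|x|^{-2}$, use Hardy's inequality and the estimate $\||x|^{-1}e^{it(\Delta-\gamma|x|^{-2})}f\|_{L^2(\mathbb R\times\mathbb R^3)}\lesssim\|f\|_2$, valid for $\gamma>-\frac14$ [BPST]. Under (1.2) we have $V\in L^{3/2}$, and the global $L^2_tL^6_x$ Strichartz estimate holds for $H$ [Ho, §3]. Hölder's inequality gives (V2). ∎

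Define the space $X_\kappa$ by
$$\|f\|_{X_\kappa}^2=\int\langle\xi\rangle\, e^{2\kappa\sqrt{\log\langle\xi\rangle}}\,|\hat f(\xi)|^2d\xi .$$
For every $\kappa>0$ we have $\bigcup_{s>1/2}H^s\subsetneq X_\kappa\subsetneq H^{1/2}$.

**Theorem 1.2.** Let $V$ be admissible. There is $\kappa_0(V)\ge1$ such that the following holds for $X=H^s$ with $\frac12<s<1$, and for $X=X_\kappa$ with $\kappa\ge\kappa_0$.

**(a)** For every $u_0\in X$, equation (1.1) has a unique global solution $u\in C(\mathbb R;X)\cap L^4_{\rm loc}(\mathbb R;L^4)$. For every $T$, the map $u_0\mapsto u\in C([-T,T];X)$ is continuous, and bounded on bounded sets.

**(b)** If $X=H^s$, then $\|u(t)\|_{H^s}\lesssim\langle t\rangle^{\frac{s(1-s)}{2s-1}+\varepsilon}$ for every $\varepsilon>0$. If $V$ is globally admissible, then $\|u(t)\|_{H^s}\lesssim\exp\big(C\sqrt{\log\langle t\rangle}\big)$. The constants depend only on $V,s,\varepsilon$ and $\|u_0\|_{H^s}$.

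**(c)** If $V=0$ and $X=X_\kappa$, then $e^{-it\Delta}u(t)$ converges in $X_\kappa$ as $t\to\pm\infty$.

Solutions are understood through Duhamel's formula in $H^{-1}$. This makes sense because $\||u|^2u\|_{6/5}\le\|u\|_3\|u\|_4^2$.

The theorem reaches both of Hong's goals. It allows nondecaying potentials, Coulomb potentials, eigenvalues and resonances. For $V=0$ it extends the global well-posedness and scattering of [SZ] to a larger class of data. The endpoint $H^{1/2}$ is not reached, and no scattering is claimed for $V\ne0$.

### Method and credit

Two ideas come from Su and Zhao [SZ]. One is to control a high–low interaction by the *energy* of the low-frequency part, with a logarithmic loss in the transverse variables. The other is to close by an induction on frequency, in the spirit of Dodson's long-time Strichartz estimates [D2].

Three ingredients are different here.

* We truncate in the *time* frequency. This truncation commutes with $H$, is local in $x$, and has the usual support property under products, however rough $V$ is.
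* The truncated solution has a coercive energy flux through every surface $t=\phi(x)$ of small slope. No derivative of $V$ appears.
* We induct on the length of the time interval. Raising the frequency by a fixed factor multiplies the controlled time by a large factor.

Parts (a) and (b) use no Morawetz inequality.

### Conventions

Put $F(z)=|z|^2z$ and $W=V+\lambda$. Until §8 we replace $u$ by $e^{-i\lambda t}u$, so that
$$iu_t=Hu+F(u),\qquad\text{with energy}\quad \mathcal E(f)=q(f)+\tfrac12\|f\|_4^4 .$$
We take $T_*=1$, or any $T_*\geq 1$ if $V$ is globally admissible. Unless stated otherwise, implicit constants depend only on $V$. In particular they do not depend on $T_*$.

The letters $K,L,M,N$ denote dyadic numbers $\ge2$. Fix an even $\chi\in C_c^\infty([-2,2])$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. We use three kinds of cutoffs:

* spatial: $P_{\le M}=\chi(|D_x|/M)$, $P_{>M}=1-P_{\le M}$, $P_M=P_{\le M}-P_{\le M/2}$;
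* spectral: $\Pi_{\ge M}=1_{[M^2,\infty)}(H)$, $\Pi_{<M}=1-\Pi_{\ge M}$;
* temporal: $Q_M=\chi(D_t/M^2)$, which is convolution in $t$ with $M^2k(M^2t)$ for a real even Schwartz function $k$.

We also write $\Lambda_M=(H+M^2)^{1/2}$. For a compact interval $J$, we abbreviate $L^p(J\times\mathbb R^3)$ to $L^p(J)$, and we set
$$\|f\|_{p,\tau}=\sup_{|J|\le\tau}\|f\|_{L^p(J)} .$$

## 2. Linear estimates

For $g\in C(J;L^2)$ let
$$\|g\|_{\mathcal V(J)}=\sup_J\|g\|_2+\sup_{t_0<t_1<\cdots}\Big(\sum_j\|g(t_{j+1})-g(t_j)\|_2^2\Big)^{1/2},$$
and put $\|v\|_{\mathcal V_H(J)}=\|e^{itH}v\|_{\mathcal V(J)}$. Part (b) of the next lemma is the logarithmic interpolation argument of [HHK].

**Lemma 2.1.** Let $U(t)=e^{-it\mathcal L}S$, where $\mathcal L\in\{-\Delta,H\}$ and $S$ is a function of $\mathcal L$ with $\|S\|\le1$. Suppose that $a=a(t,x)$ satisfies $\|aU(t)f\|_{L^2(J)}\le\beta\|f\|_2$ for all $f$.

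(a) If $|G|\le|ab|$ and $t_0\in J$, then $\big\|\int_{t_0}^tU(r)^*G(r)\,dr\big\|_{\mathcal V(J)}\le2\beta\|b\|_{L^2(J)}$.

(b) For every integer $n\ge1$,
$$\|aU(t)g(t)\|_{L^2(J)}\lesssim\big(n\beta+2^{-n}|J|^{1/2}\|a\|_{L^\infty}\big)\|g\|_{\mathcal V(J)} .$$

*Proof.* (a) By duality, the integral over a subinterval $J'$ has $L^2$ norm at most $\beta\|b\|_{L^2(J')}$. Square and sum over a partition.

(b) Let $\|g\|_{\mathcal V(J)}=1$ and $g_0=0$. For $j\ge1$, start at the left endpoint of $J$ and stop each time $g$ has moved by $2^{-j}$ from its value at the previous stop. This gives a step function $g_j$ with at most $4^j+1$ steps and $\sup_J\|g-g_j\|_2\le2^{-j}$. The difference $g_j-g_{j-1}$ has $O(4^j)$ steps, with values of norm $O(2^{-j})$. Hence $\|aU(g_j-g_{j-1})\|_{L^2(J)}\lesssim\beta$. Sum over $j\le n$, and bound the contribution of $g-g_n$ using $\|a\|_{L^\infty}$. ∎

Let $\mu_{\tau,L}(a)$ be the best constant such that
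$$\|a\,\Pi_{\ge L}v\|_{L^2(J)}\le\mu_{\tau,L}(a)\|v\|_{\mathcal V_H(J)}\qquad\text{for all } v \text{ and all } |J|\le\tau .\tag{2.1}$$
We allow $L=0$, with $\Pi_{\ge0}=1$, and we have $\mu_{\tau,L}\le\mu_{\tau,0}$. The quantity $\mu_{\tau,L}(a)$ is subadditive in $a$, monotone in $|a|$, and invariant under time translation of $a$.

Suppose that $(i\partial_t-H)v=G+R$ with $|G|\le|ab|$, that $|J|\le\tau$, and that $t_0\in J$. Then Lemma 2.1(a) gives
$$\|\Pi_{\ge L}v\|_{\mathcal V_H(J)}\lesssim\|\Pi_{\ge L}v(t_0)\|_2+\mu_{\tau,L}(a)\|b\|_{L^2(J)}+\|R\|_{L^1_tL^2_x}.\tag{2.2}$$

We now transfer estimates from the free flow to $H$, using Kato smoothing as in [RS].

**Lemma 2.2.** Let $\tau\le T_*$.

(a) If $a$ has spatial Fourier support in $|\xi|\le2M$, then $\mu_{\tau,0}(a)\lesssim\log^2(MT_*)\|a\|_{L^\infty_tL^3_x}$.

(b) Let $L^2\ge\lambda$. If $\|a\|_{L^\infty}\le L\beta$ and $\|ae^{it\Delta}P_{>L}f\|_{2,\tau}\le\beta\|f\|_2$ for all $f$, then $\mu_{\tau,4L}(a)\lesssim\beta\log^2(LT_*)$.

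*Proof.* Let $|J|\le\tau$. The function $v=e^{i\lambda t}e^{-itH}f$ solves $(i\partial_t+\Delta)v=Vv$. By (V2) and Lemma 2.1(a),
$$\|e^{-it\Delta}v\|_{\mathcal V(J)}\lesssim\|f\|_2,\tag{2.3}$$
first for $f\in H^1$ and then for all $f\in L^2$ by density.

(a) The endpoint Strichartz estimate [KT] gives $\|ae^{it\Delta}f\|_{L^2(J)}\lesssim\|a\|_{L^\infty L^3}\|f\|_2$. Bernstein's inequality gives $\|a\|_{L^\infty}\lesssim M\|a\|_{L^\infty L^3}$. Apply Lemma 2.1(b) twice with $2^n\sim MT_*$: first with $U=e^{it\Delta}$, using (2.3), and then with $U=e^{-itH}$.

(b) Lemma 2.1(b) with $2^n\sim LT_*$, together with (2.3), gives
$$\|aP_{>L}e^{-itH}f\|_{L^2(J)}\lesssim\beta\log(LT_*)\|f\|_2 .$$
Let $m<\infty$ be the norm of $P_{\le L}e^{-itH}\Pi_{\ge4L}$ from $L^2$ to $L^2(J)$. With $g=H^{-1}\Pi_{\ge4L}f$,
$$P_{\le L}e^{-itH}\Pi_{\ge4L}f=(\lambda-\Delta)P_{\le L}e^{-itH}g+P_{\le L}Ve^{-itH}g .$$
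By (V1), $\|P_{\le L}|V|^{1/2}\|_{L^2\to L^2}\lesssim L$. So (V2) gives $m\le(16L^2)^{-1}(5L^2m+CL)$, whence $m\lesssim L^{-1}$. Since $\|a\|_{L^\infty}\le L\beta$, we obtain
$$\|ae^{-itH}\Pi_{\ge4L}f\|_{L^2(J)}\lesssim\beta\log(LT_*)\|f\|_2 .$$
Apply Lemma 2.1(b) once more, with $U=e^{-itH}\Pi_{\ge4L}$. ∎

A **$(\tau,L)$-surface** is a Lipschitz function $\phi:\mathbb R^3\to\mathbb R$ with $|\nabla\phi|\le1/L$ and $\sup\phi-\inf\phi\le\tau$. We write $f|_\phi(x)=f(\phi(x),x)$. For $f\in C^1(\mathbb R;L^2)$ this trace is well defined in $L^2$, because
$$\sup_{t\in J}|f(t,x)|^2\lesssim_{|J|}\int_J\big(|f|^2+|f_t|^2\big)(t,x)\,dt .\tag{2.4}$$

**Lemma 2.3.** Let $w\in C^1(\mathbb R;H^1)$. Suppose that $\|w|_\phi\|_2+\|(\nabla w)|_\phi\|_2\le Z$ for every $(\tau,L)$-surface $\phi$. Then
$$\|(P_{\le K}w)\,e^{it\Delta}P_{>2L}f\|_{2,\tau}\lesssim Z\,(L^{-1}\log K)^{1/2}\|f\|_2 .$$

*Proof.* The class of surfaces is invariant under spatial translation. So $a=P_{\le K}w$ obeys the same trace bound, up to a constant. Write $x=(x_1,x')$ and $b(t,y)=\sup_{x'}|a(t,y,x')|^2$. Cauchy–Schwarz on the disc $|\xi'|\le2K$ gives $b\lesssim\log K\int(|a|^2+|\nabla a|^2)\,dx'$. Thus, for every $(\tau,L)$-surface depending only on $x_1$,
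$$\int b(\phi(y),y)\,dy\lesssim Z^2\log K.\tag{2.5}$$

The set $|\xi|\ge2L$ is covered by the slabs $\pm\xi_j\in[M,2M]$ with $M\ge L$. By symmetry and density, it suffices to prove
$$\|av\|_{L^2(J)}^2\lesssim M^{-1}Z^2\log K\,\|f\|_2^2,\qquad v=e^{it\Delta}f,\quad |J|\le\tau,$$
when $\hat f\neq0$ is compactly supported in the slab $\xi_1\in[M,2M]$.

Fix a real Schwartz function $\psi$ with $\psi(0)=1$ and $\operatorname{supp}\hat\psi\subset[-\frac12,\frac12]$. Put
$$v^y=\psi(M(x_1-y))\,v,\qquad \rho(t,y)=M\|v^y(t)\|_2^2,\qquad j(t,y)=2M\operatorname{Im}\int\overline{v^y}\,\partial_1v^y\,dx .$$
Local conservation of mass gives $\rho_t+j_y=0$, and $\int\rho\,dy=m:=\|\psi\|_2^2\|f\|_2^2$. Also $\rho>0$, since $\psi$ is analytic. The function $v^y$ has frequencies $\xi_1\in[M/2,5M/2]$. Plancherel's theorem and Bernstein's inequality in $x_1$ therefore give
$$j\ge M\rho,\qquad \int|v(t,y,x')|^2dx'\lesssim\rho(t,y).$$

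For $0<c<m$ define $y_c(t)$ by $\int_{-\infty}^{y_c(t)}\rho(t,y)\,dy=c$. By the implicit function theorem, $y_c'=j/\rho\ge M$. So the inverse of $y_c|_J$, extended by constants, is a $(\tau,L)$-surface of slope at most $1/M$. Changing variables and using (2.5),
$$\|av\|_{L^2(J)}^2\lesssim\int_J\!\int b\rho\,dy\,dt=\int_0^m\!\!\int_Jb(t,y_c(t))\,dt\,dc\lesssim \frac mM Z^2\log K .\qquad∎$$

The last linear lemma compares temporal and spectral cutoffs.

**Lemma 2.4.** Let $v\in C(\mathbb R;L^2)$ be bounded, with $(i\partial_t-H)v=G\in L^\infty_tL^2_x$. Then
$$\big\|\Lambda_M\big(Q_Mv-\chi(H/M^2)v\big)(t)\big\|_2\lesssim\int M^2\langle M^2r\rangle^{-2}\|\Lambda_M^{-1}G(t+r)\|_2\,dr .$$

*Proof.* Insert Duhamel's formula, based at time $t$, into $Q_Mv(t)=\int M^2k(M^2r)v(t+r)\,dr$. This gives
$$Q_Mv(t)-\chi(H/M^2)v(t)=-i\int\Gamma(M^2r,H/M^2)\,G(t+r)\,dr,$$
where
$$\Gamma(r,\nu)=\int_r^{(\operatorname{sgn}r)\infty}k(r')e^{-i(r'-r)\nu}dr' .$$
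The trivial bound and one integration by parts show that $|\Gamma(r,\nu)|\lesssim\langle r\rangle^{-2}(1+\nu)^{-1}$ for $\nu\ge0$. Now apply the spectral theorem. ∎

## 3. Stability and finite-energy solutions

Every space $X$ in Theorem 1.2 embeds in $X_1$.

**Lemma 3.1.** Let $I\ni0$ be a compact interval. Let $u_1,u_2\in C(I;L^2)\cap L^4(I)$ satisfy $\|u_j\|_{L^\infty_tX_1}\le D$. Put $d=u_1-u_2$ and $a=|u_1|+|u_2|$. Suppose that $(i\partial_t-H)d=G$ with $|G|\lesssim a(a|d|+|b|)$. Then
$$\|d\|_{L^\infty_tL^2_x}+\|d\|_{L^4(I)}^2\lesssim_{D,I}\|d(0)\|_2+\|b\|_{L^2(I)} .$$

*Proof.* Extend $u_j$ by zero outside $I$. For $\tau\le1$, Lemma 2.2(a) with $T_*=1$ and Bernstein's inequality give
$$\mu:=\mu_{\tau,0}(a)\lesssim D\Big(\tau^{1/2}K+\sum_{M>K}(\log M)^2e^{-\sqrt{\log M}}\Big).$$
Choose $K$ large and then $\tau$ small, so that $\mu$ is small. On $J\subset I$ with $|J|\le\tau$, (2.2) gives
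$$\|d\|_{\mathcal V_H(J)}\lesssim\|d(t_0)\|_2+\mu\|ad\|_{L^2(J)}+\mu\|b\|_{L^2(J)}<\infty .$$
Also $\|d\|_{L^4(J)}^2\le\|ad\|_{L^2(J)}\le\mu\|d\|_{\mathcal V_H(J)}$. Absorb the middle term and iterate over consecutive intervals. ∎

Taking $b=0$ proves the uniqueness in Theorem 1.2.

**Lemma 3.2.** For $u_0\in H^1$ there is a global solution $u\in C(\mathbb R;L^2)\cap L^\infty(\mathbb R;H^1)$ with $\|u(t)\|_2=\|u_0\|_2$ and $\mathcal E(u(t))\le\mathcal E(u_0)$.

*Proof.* The nonlinearity $F_n(z)=\min(|z|^2,n)z$ is globally Lipschitz. The corresponding equation therefore has a global $H^1$ solution $u_n$ that conserves mass and its own energy [Ca, Theorem 3.3.1]. That energy is at most $\mathcal E(u_0)$, so the $u_n$ are bounded in $L^\infty_tH^1$.

For $m\ge n$ we have $|F_m(z)-F_n(z)|\le n^{-1/2}|z|^4$. Lemma 3.1 with $b=n^{-1/2}|u_m|^3$ shows that $(u_n)$ is Cauchy in $C(I;L^2)\cap L^4(I)$ for every compact $I$. The limit solves the equation, and the energy inequality follows by lower semicontinuity. ∎

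We call these *finite-energy solutions*. By interpolation they belong to $C(\mathbb R;X)$.

## 4. The main estimate

Define the regularized energy
$$\mathcal E_M(f)=\inf_{g\in H^1}\big\{\mathcal E(g)+M^2\|f-g\|_2^2\big\}.$$
It is nondecreasing in $M$ and is at most $\mathcal E(f)$.

Suppose that $\mathcal E_M(f)\le E$, and let $S$ be $P_{\le M}$, $\Pi_{<M}$ or $\chi(H/M^2)$. Then
$$\|Sf\|_{H^1}+M\|f-Sf\|_2+M\|P_Mf\|_2\lesssim E^{1/2},\qquad \|Sf\|_4^4\lesssim E+E^2/M .\tag{4.1}$$
Indeed, take a near-minimizer $g$. The function $d=Sf-g=S(f-g)-(1-S)g$ satisfies $\|d\|_{H^1}+M\|d\|_2\lesssim E^{1/2}$, and
$$\|d\|_4^4\lesssim\|d\|_2\|d\|_{H^1}^3 .\tag{4.2}$$

**Proposition 4.1.** There are a dyadic number $A$ and constants $C_0\ge1$, $\delta_0\in(0,1)$, depending only on $V$, with the following property. Let $u$ be a finite-energy solution, let $T>0$, and put
$$E_M=\sup_{0\le t\le T}\mathcal E_M(u(t)).$$
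Let $n\ge1$ be an integer, $K_0\ge4+\lambda$, $K=8A^{n+1}K_0\le N$ and $0<\delta\le\delta_0$. Assume
$$\sum_{M\ge K_0}\log^3(MT_*)\Big(\frac{E_{\max(M,N)}}M\Big)^{1/2}\le\delta,\qquad \delta^{-n}\ge K_0^2T_* .\tag{4.3}$$
Then
$$E_K\le C_0\,\mathcal E_K(u(0))+C_0\Big(\frac KN+\delta\Big(1+\frac T{T_*}\Big)^{1/2}\Big)E_N .\tag{4.4}$$

The proof occupies the rest of this section and §§5–6. Write $E=E_N$. We may assume $E>0$. By (4.3),
$$\log^3(MT_*)(E/M)^{1/2}\le\delta\qquad\text{for all }M\ge K_0 .\tag{4.5}$$

### Extension to all times

We first modify $u$ outside $[0,T]$, so that our bounds hold on the whole time axis. Write $u(T)=g+d$ with $\mathcal E(g)+N^2\|d\|_2^2\le2E$, and note that $d\in H^1$. Let $u_+$ be the finite-energy solution with $u_+(T)=g$. For $t\ge T$ redefine
$$u(t)=u_+(t)+\theta(t)e^{-i(t-T)H}d,\qquad\theta(t)=\big(1-(t-T)/\epsilon\big)_+ .$$
The error in the equation is $i\theta'e^{-i(t-T)H}d+F(u_+)-F(u)$. Its $L^1_tL^2_x$ norm tends to $\|d\|_2$ as $\epsilon\to0$. Make the same modification for $t\le0$, and fix $\epsilon$ small.

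The new function $u$ lies in $C(\mathbb R;L^2)\cap L^\infty(\mathbb R;H^1)$. For some $R\in L^\infty_tL^2_x$ it satisfies
$$iu_t=Hu+F(u)+R,\qquad\|R\|_{L^1_tL^2_x}\lesssim E^{1/2}/N,\qquad\sup_{t\in\mathbb R}\mathcal E_N(u(t))\le2E .\tag{4.6}$$

Moreover, $M\|P_Mu\|_{L^\infty_tL^2_x}\lesssim E_{\max(M,N)}^{1/2}$. For $M\le N$, or for $t\in[0,T]$, this follows from (4.1). For $M>N$, the function $d$ is the sum of a function with $H^1$ norm $O(E_M^{1/2})$ and a function with $L^2$ norm $O(E_M^{1/2}/M)$. The flow $e^{-itH}$ preserves this property, which gives the remaining case.

### Short-time bounds

Let $K_0\le M\le N$. By Bernstein's inequality, (4.3) and Lemma 2.2(a),
$$\|P_{\le M}u\|_{L^\infty}\lesssim(EM)^{1/2}\le\delta M,\qquad\|P_{>M}u\|_{L^\infty_tL^3_x}+\mu_{T_*,0}(P_{>M}u)\lesssim\delta .\tag{4.7}$$
Hence $\mu_{M^{-2},0}(u)\lesssim\delta$. By Sobolev's inequality and duality, we also have, for every $t$,
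$$\|u(t)f\|_2\lesssim\delta\|\Lambda_Mf\|_2,\qquad\|\Lambda_M^{-1}(|u(t)|f)\|_2\lesssim\delta\|f\|_2 .\tag{4.8}$$

Pointwise, $|u|^2\le|\Pi_{<M}u|^2+2|u||\Pi_{\ge M}u|$. For $|J|\le M^{-2}$, the bounds (4.1), (2.1) and (2.2) therefore give
$$\|u\|_{L^4(J)}^2\lesssim E^{1/2}/M+\delta\big(E^{1/2}/M+\delta\|u\|_{L^4(J)}^2\big).$$
If $\delta_0$ is small, it follows that
$$\|u\|_{4,M^{-2}}^2\lesssim E^{1/2}/M .\tag{4.9}$$

Define
$$h_M=(1-Q_M)u,\qquad\mathcal I_M(t)=\mathcal E(Q_Mu(t))+M^2\|h_M(t)\|_2^2 .$$
Lemma 2.4, together with (4.6), (4.8) and (4.9), gives
$$\big\|\Lambda_M\big(Q_Mu-\chi(H/M^2)u\big)(t)\big\|_2\lesssim(\delta+M/N)E^{1/2}.$$
Combining this with (4.1), (4.2) and $E\le M$, we obtain, for all $t$,
$$\mathcal E_M(u(t))\le\mathcal I_M(t)\lesssim\mathcal E_M(u(t))+(\delta+M/N)^2E\lesssim E .\tag{4.10}$$

The quantity on which we induct is
$$B(\tau,M)=\sup_{r\in\mathbb R}\|u(\cdot+r)\,h_M\|_{2,\tau},$$
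where the shift is in time. By an *average* of $f$ we mean a convolution in time of $f$ or $\bar f$ with a measure of total variation $O(1)$. For example, $Q_Mu$ and $h_M$ are averages of $u$. By Minkowski's inequality,
$$\|u'h'\|_{2,\tau}\lesssim B(\tau,M)\quad\text{for all averages }u'\text{ of }u\text{ and }h'\text{ of }h_M .\tag{4.11}$$
By (4.9), there is $C_1=C_1(V)$ such that
$$M\,B(M^{-2},M)\le C_1E^{1/2}\qquad(K_0\le M\le N).\tag{4.12}$$

## 5. Energy flux through surfaces of small slope

**Lemma 5.1.** There is a dyadic number $A_0=A_0(V)$ with the following property. Let $K_0\le M\le N/8$ and $\tau\ge M^{-2}$. Put $B=B(\tau,M)$ and $w=Q_{8M}u$.

(a) For every $(\tau,A_0M)$-surface $\phi$,
$$\|w|_\phi\|_2+\|(\nabla w)|_\phi\|_2\lesssim E^{1/2}+MB .$$

(b) If $|t_1-t_0|\le\tau$, then
$$|\mathcal I_{8M}(t_1)-\mathcal I_{8M}(t_0)|\lesssim M^2B^2+MBE^{1/2}+(M/N)E .$$

*Proof.* Write $Q=Q_{8M}$, $z=Q_Mu=Q_Mw$, $h=h_M=u-z$ and $G=Q(F(u)+R)$. Then $iw_t=Hw+G$. The function $w$ and all its time derivatives are bounded in $H^1$, and the same holds for $G$ in $L^2$.

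Fix a $(\tau,L)$-surface $\phi$, where $L=A_0M$. The implicit constants below do not depend on $A_0$. Write $\int_\phi f=\int f|_\phi\,dx$, and set
$$[f]_p=\sup_{r\in\mathbb R}\|f|_{\phi+r}\|_p,\qquad Y=[w_t]_2,\qquad Z=\sup_{r\in\mathbb R}\mathcal E(w|_{\phi+r})^{1/2}.$$
Both $Y$ and $Z$ are finite, by (2.4) and the chain rule $\nabla(w|_\phi)=(\nabla w+w_t\nabla\phi)|_\phi$. Applying (V1) to $w|_{\phi+r}$ gives
$$Z_1:=[w]_2+[\nabla w]_2+[|W|^{1/2}w]_2+[w]_4^2\lesssim Z+Y/L .\tag{5.1}$$

The norms $[\cdot]_p$ are invariant under time translation. So $[z]_4\lesssim[w]_4$, and each time derivative falling on $w$ costs $O(M^2)$ in these norms. Since $\phi$ varies by at most $\tau$ and $M^2\tau\ge1$, we also have, uniformly in $r$,
$$\iint\langle M^2(t-\phi(x)-r)\rangle^{-2}|f|\,dt\,dx\lesssim\|f\|_{1,\tau}.\tag{5.2}$$

Let $\eta(t,x)$ be real, bounded, Lipschitz and compactly supported in $t$. Testing the equation against $\eta w_t$ gives
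$$\iint\eta\,\big(i|w_t|^2-\nabla w\cdot\nabla\bar w_t-Ww\bar w_t-G\bar w_t\big)=\iint\bar w_t\,\nabla\eta\cdot\nabla w .\tag{5.3}$$
The limits in $\eta$ taken below are justified by (2.4) and dominated convergence.

*Step 1: the time derivative.* Take $\eta=\theta(t-\phi(x))$. Integrate by parts in $t$ on the right of (5.3), and let $\theta$ tend to the Dirac mass at $r$. We get
$$i\int_{\phi+r}|w_t|^2=\int_{\phi+r}\Big(\nabla w\cdot\nabla\bar w_t+Ww\bar w_t+\nabla\phi\cdot\partial_t(\bar w_t\nabla w)+G\bar w_t\Big).$$
The first three terms on the right are $O(M^2Z_1^2+MZ_1Y)$.

For the last term, Minkowski's inequality gives $[QR]_2\lesssim M^2\|R\|_{L^1_tL^2_x}\lesssim ME^{1/2}$. Next, $|F(u)|^{4/3}\lesssim|z|^4+|h|^4$. So Jensen's inequality, (5.2) and (4.11) give
$$[QF(u)]_{4/3}^{4/3}\lesssim[z]_4^4+M^2\|h\|_{4,\tau}^4\lesssim Z^2+M^2B^2 .$$
Also $[w_t]_4\lesssim M^2Z^{1/2}$. Altogether,
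$$Y^2\lesssim M^2(Z_1^2+Z^2+M^2B^2)+M(Z_1+E^{1/2})Y .$$
Using (5.1), and taking $A_0$ large, we conclude that
$$Y\lesssim M(Z+E^{1/2}+MB).\tag{5.4}$$
In particular, take $\phi$ constant and $\tau=M^{-2}$. By (4.10) and (4.12),
$$\|w_t\|_{L^\infty_tL^2_x}\lesssim ME^{1/2}.\tag{5.5}$$

*Step 2: the flux identity.* Choose $t_0$ with $t_0\le\phi\le t_0+\tau$, and let $\Omega=\{t_0<t<\phi(x)\}$. In (5.3) take twice the real part, with $\eta=\Theta(t-t_0)-\Theta(t-\phi(x))$. Let the smooth step function $\Theta$ tend to the Heaviside function. This yields
$$\int_\phi\Big(|\nabla w|^2+W|w|^2+\tfrac12|w|^4+2\nabla\phi\cdot\operatorname{Re}(\bar w_t\nabla w)\Big)-\mathcal E(w(t_0))=2\operatorname{Re}\iint_\Omega\bar w_t\,(F(w)-G).$$
Complete the square, and put $\mathcal N=\bar w_t\,(F(w)-QF(u))$. Then
$$\mathcal E(w|_\phi)-\mathcal E(w(t_0))=\int_\phi|\nabla\phi|^2|w_t|^2+2\operatorname{Re}\iint_\Omega\big(\mathcal N-\bar w_t\,QR\big).\tag{5.6}$$
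By (5.5) and (4.6), the term containing $R$ is $O((M/N)E)$.

*Step 3: the commutator.* Substitute $u=z+h$ and $w=z+Qh$ into $\mathcal N$, and expand. The kernel of $\partial_tQ$ has $L^1$ norm $O(M^2)$. By Cauchy–Schwarz and (4.11), the terms with at least two factors $h$ have $L^1(\Omega)$ norm $O(M^2B^2)$.

The time frequencies of $z$ have modulus at most $2M^2$, so $QF(z)=F(z)$. The remaining terms therefore add up to
$$\mathcal N_1=\bar z_t\,\big(F'(z)Qh-Q(F'(z)h)\big),\qquad F'(z)h:=2|z|^2h+z^2\bar h .$$
The part $Q_{4M}h$ of $h$ contributes nothing to $\mathcal N_1$. Indeed, both it and $F'(z)Q_{4M}h$ have time frequencies of modulus at most $36M^2$, where $Q$ is the identity. The rest of $h$ has time frequencies of modulus at least $16M^2$. So those of $\mathcal N_1$ have modulus at least $10M^2$, and $\mathcal N_1=(1-Q_M)\mathcal N_1$.

We can therefore move $1-Q_M$ onto $1_\Omega$, and
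$$|(1-Q_M)1_\Omega|\lesssim\langle M^2(t-\phi(x))\rangle^{-2}+\langle M^2(t-t_0)\rangle^{-2}.$$
The function $|\mathcal N_1|$ is bounded by a superposition, of total mass $O(M^2)$, of products $|z_1z_2z_3h_1|$ of time translates of $z$ and $h$. Apply Cauchy–Schwarz with the first weight. The weighted $L^2$ norm of $z_1z_2$ is $O(M^{-1}[z]_4^2)=O(M^{-1}Z)$. That of $z_3h_1$ is $O(B)$, by (5.2) and (4.11). For the second weight the same bounds hold with $E^{1/2}$ in place of $Z$, by (4.10). Thus
$$\Big|\iint_\Omega\mathcal N\Big|\lesssim M^2B^2+MB(Z+E^{1/2}).\tag{5.7}$$

*Step 4: conclusion.* Apply (5.6) and (5.7) to every translate $\phi+r$. With (4.10) and (5.4), this gives
$$Z^2\lesssim E+A_0^{-2}(Z^2+E+M^2B^2)+M^2B^2+MB(Z+E^{1/2}).$$
For $A_0$ large we get $Z\lesssim E^{1/2}+MB$. Part (a) now follows from (5.1) and (5.4).

For (b), assume $t_0\le t_1$ and take $\phi\equiv t_1$. Then $Z^2\lesssim E$, so (5.6) and (5.7) give the required bound for the change of $\mathcal E(w)$. The function $h_{8M}=(1-Q)h$ solves
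$$(i\partial_t-H)h_{8M}=(1-Q)\big(F(u)-F(z)+R\big),$$
and $|F(u)-F(z)|\lesssim(|u|+|z|)^2|h|$. By the $L^2$ identity for this equation, (4.11), (4.10) and (4.6), the change of $\|h_{8M}\|_2^2$ is $O\big(B^2+E/(MN)\big)$. This proves (b). ∎

## 6. Induction on the time scale

Set $A=16A_0$.

**Lemma 6.1.** There is $C_2=C_2(V)$ with the following property. Let $K_0\le M\le N/A$ and $M^{-2}\le\tau\le T_*$. If $M\,B(\tau,M)\le C_1E^{1/2}$, then
$$AM\cdot B(\tau,AM)\le C_2\,\delta E^{1/2}.$$

*Proof.* Let $L=8A_0M$, so that $AM=2L$. Decompose
$$u=a+P_{\le M}h_{8M}+P_{>M}u,\qquad a=P_{\le M}Q_{8M}u .$$
Lemmas 5.1(a) and 2.3 give
$$\|ae^{it\Delta}P_{>2A_0M}f\|_{2,\tau}\lesssim(EM^{-1}\log M)^{1/2}\|f\|_2 .$$
Also $\|a\|_{L^\infty}\lesssim(EM)^{1/2}$. Hence $\mu_{\tau,L}(a)\lesssim\delta$, by Lemma 2.2(b) and (4.5).

By (4.10), $\|P_{\le M}h_{8M}\|_{L^\infty_tL^3_x}\lesssim(E/M)^{1/2}$. So Lemma 2.2(a) and (4.5) handle the second term. The third term is covered by (4.7). Therefore
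$$\mu_{\tau,L}(u)\lesssim\delta.\tag{6.1}$$

Let $z=Q_Mu$ and $v=h_{2L}$. Since $(1-Q_{2L})F(z)=0$,
$$(i\partial_t-H)v=(1-Q_{2L})(G+R),\qquad G=F(u)-F(z).$$
We have $|G|\lesssim a_1b$, where $a_1=|u|+|z|$ and $b=a_1|h_M|$. By (4.11) and the hypothesis, $\|b\|_{2,\tau}\lesssim E^{1/2}/M$. Since $z$ is an average of $u$, the bounds (4.8) and (6.1) hold with $a_1$ in place of $u$.

The forcing $(1-Q_{2L})G$ is a superposition of time translates of $G$ with total mass $O(1)$. So (2.2), (4.10) and (4.6) give
$$\|\Pi_{\ge L}v\|_{\mathcal V_H(J)}\lesssim E^{1/2}/M\qquad(|J|\le\tau).\tag{6.2}$$

For the remaining part of $v$, note that $Q_Lv=0$ and $\Pi_{<L}\chi(H/L^2)=\Pi_{<L}$. Apply Lemma 2.4 at frequency $L$. The kernel $L^2\langle L^2r\rangle^{-2}$ has $L^1_r$ norm $O(1)$ and $L^2_r$ norm $O(L)$. Using (4.8), we obtain
$$\|\Lambda_L\Pi_{<L}v\|_{2,\tau}\lesssim\|\Lambda_L^{-1}G\|_{2,\tau}+\|R\|_{L^1_tL^2_x}\lesssim E^{1/2}/M .\tag{6.3}$$

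Now combine (6.1) with (6.2), and (4.8) with (6.3). This gives $\|u(\cdot+r)v\|_{2,\tau}\lesssim\delta E^{1/2}/M$ for every $r$. ∎

**Proof of Proposition 4.1.** Put $K_j=A^jK_0$ and $\tau_j=\min(\delta^{-j}K_0^{-2},T_*)$. We claim that
$$K_jB(\tau_j,K_j)\le C_1E^{1/2}\qquad(0\le j\le n).$$
The case $j=0$ is (4.12). An interval of length $\tau_{j+1}$ is covered by at most $2/\delta$ intervals of length $\tau_j$. So the claim for $j$ and Lemma 6.1 give
$$K_{j+1}B(\tau_{j+1},K_{j+1})\le(2/\delta)^{1/2}C_2\delta E^{1/2}\le C_1E^{1/2},$$
provided $\delta_0$ is small. This proves the claim.

By (4.3), $\tau_n=T_*$. Let $M=K_{n+1}=K/8$. One more application of Lemma 6.1 gives $M\,B(T_*,M)\lesssim\delta E^{1/2}$. Hence
$$M\,B(T+T_*,M)\lesssim\delta'E^{1/2},\qquad\delta':=\delta(1+T/T_*)^{1/2}.$$
If $\delta'\ge1$, then (4.4) follows from $E_K\le E_N$. Otherwise Lemma 5.1(b) gives
$$\mathcal I_K(t)\le\mathcal I_K(0)+C(\delta'+K/N)E\qquad(0\le t\le T).$$
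Together with (4.10), this proves (4.4). ∎

## 7. Proof of Theorem 1.2 (a) and (b)

By the symmetry $u(t)\mapsto\bar u(-t)$, it suffices to treat positive times. Define
$$\omega(M)=M^{2-2s}\ \text{ if }X=H^s,\qquad\omega(M)=Me^{-2\kappa\sqrt{\log M}}\ \text{ if }X=X_\kappa .$$
Then $\|f\|_X^2=\int\langle\xi\rangle^2\omega(\langle\xi\rangle)^{-1}|\hat f|^2d\xi$. Put
$$d_K(f)=\omega(K)^{-1}\int\min(\langle\xi\rangle,K)^2|\hat f|^2d\xi .$$
The ratio $\omega(2K)/\omega(K)$ has a limit in $(1,4)$, so $\sum_Kd_K(f)\lesssim_X\|f\|_X^2$. The tails of this series tend to zero uniformly on compact subsets of $X$.

Fix $D,T\ge1$. In this section constants may also depend on $X$ and $D$, but not on $T$. Let $u$ be a finite-energy solution with $\|u_0\|_X\le D$. Test $\mathcal E_K(u_0)$ with $g=P_{\le K}u_0$, and use $\|g\|_4^4\le\|g\|_3^2\|g\|_6^2$. This gives
$$\alpha_K:=\mathcal E_K(u_0)/\omega(K)\lesssim d_K(u_0),\qquad\sum_K\alpha_K\le D_1=D_1(V,X,D).$$
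Put $e_K=E_K/\omega(K)$. Since $E_K\le\mathcal E(u_0)$, we know that $\sum_Ke_K<\infty$.

**Claim.** There are a strictly increasing map $K\mapsto N(K)>K$ and a dyadic number $K_*=K_*(V,X,D,T)$ with the following property. If $K\ge K_*$ and $e_M\le2C_0D_1$ for all $M>K$, then
$$e_K\le C_0\alpha_K+\tfrac12e_{N(K)}.\tag{7.1}$$

*Proof.* We choose $N,n,\delta$ and set $K_0=K/(8A^{n+1})$. By Proposition 4.1, it suffices to verify (4.3) and
$$C_0\Big(\frac KN+\delta\Big(1+\frac T{T_*}\Big)^{1/2}\Big)\frac{\omega(N)}{\omega(K)}\le\frac12 .\tag{7.2}$$
Note that (4.3) involves $E_M$ only for $M\ge N>K$.

*The case $X=H^s$.* Let $\sigma=s-\frac12$ and fix $0<\varepsilon<\sigma$. Fix an integer $p\ge1$ with $C_02^{-2\sigma p}\le\frac14$. Take
$$N=2^pK,\qquad n=\lfloor\varepsilon\log K/\log A\rfloor,\qquad\delta=K^{-\sigma+\varepsilon}.$$
Then $K_0\sim K^{1-\varepsilon}$, and the sum in (4.3) is $O\big(\log^3(KT_*)K^{-\sigma+\varepsilon/2}\big)$. Also $\log(\delta^{-n})\gtrsim\log^2K$ for large $K$. So, for a small $c>0$, (4.3) holds when $K$ is large and $\log T_*\le c\log^2K$. Condition (7.2) holds when $1+T/T_*\le cK^{2\sigma-2\varepsilon}$.

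With $T_*=1$ we may therefore take $K_*\lesssim T^{1/(2\sigma-2\varepsilon)}$. If $V$ is globally admissible, we may take $T_*=T$ and $K_*\lesssim\exp(C\sqrt{\log T})$.

*The case $X=X_\kappa$.* Define
$$\kappa_0=\max\big\{12+\tfrac12\log(2A),\ \log_2(4C_0)\big\}.$$
Let $\ell=\sqrt{\log K}$, and take
$$n=\lceil\ell\rceil,\qquad N=2^nK,\qquad\delta=e^{-11\ell}.$$
Suppose that $T_*\le K^9$. Then $\delta^{-n}\ge K^{11}\ge K_0^2T_*$. In the sum in (4.3), the terms with $M\le N$ contribute $O\big(\ell^6(2A)^{\ell/2}e^{-\kappa\ell}\big)$. The terms with $M>N$ contribute $O(\ell^7e^{-\kappa\ell})$. So (4.3) holds for large $K$.

As $K\to\infty$, we have $\sqrt{\ell^2+n\log2}-\ell\to\frac12\log2$. Hence $\omega(N)/\omega(K)=2^n(2^{-\kappa}+o(1))$. Also $2^n\delta\to0$. If $T/T_*$ stays bounded, the left side of (7.2) thus tends to $C_02^{-\kappa}\le\frac14$. Taking $T_*=1$ proves the claim.

For use in §8, note that if $V$ is globally admissible we may instead take $T_*=T$. In that case every sufficiently large dyadic $K_*$ works for $T=K_*^9$. ∎

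Since $e_K\to0$, downward induction on $K$ shows that $e_K\le2C_0D_1$ and that (7.1) holds, for all $K\ge K_*$. Sum (7.1) over $K\ge K'$, where $K'\ge K_*$. The last term can be absorbed, because $N(\cdot)$ is injective and $\sum e_K<\infty$. With (4.1) we obtain
$$\sum_{K\ge K'}\frac{K^2}{\omega(K)}\|P_Ku\|_{L^\infty([0,T];L^2)}^2\lesssim\sum_{K\ge K'}d_K(u_0),\qquad\sup_{[0,T]}\|P_{\le K_*}u\|_{H^1}^2\lesssim\omega(K_*).\tag{7.3}$$
In particular, $\sup_{[0,T]}\|u\|_X$ is bounded in terms of $V,X,D,T$ alone.

Now let $u_0\in X$, and choose $H^1$ data converging to $u_0$ in $X$. By Lemma 3.1, the corresponding solutions converge in $C([0,T];L^2)\cap L^4([0,T])$. By (7.3), their high-frequency tails are uniformly small in $X$. So they converge in $C([0,T];X)$. The limit solves the equation, conserves mass and satisfies (7.3). Since $T$ is arbitrary, uniqueness gives a global solution. The same argument, applied to any convergent sequence of data in $X$, proves continuity of the solution map. This proves (a).

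For $X=H^s$, interpolate between mass conservation and the second bound in (7.3), and use the first bound for the high frequencies. This gives
$$\sup_{[0,T]}\|u\|_{H^s}\lesssim K_*^{s(1-s)}.$$
The two bounds on $K_*$ found above prove (b). ∎

## 8. Proof of Theorem 1.2 (c)

Let $V=0$, and return to the original equation (1.1). We use Tao's splitting of the Duhamel integral into a distant and a recent past [Ta]; compare [Wa] in two dimensions. Write $\|\cdot\|_{S(I)}$ for the norm of $L^8(I;L^4_x)$.

**Step 1: $\|u\|_{S([T,\infty))}\to0$ as $T\to\infty$.** By Fatou's lemma, it suffices to prove this uniformly for the finite-energy approximations used in §7. Their data lie in a compact subset of $X_\kappa$. Let $u$ be one of them, let $K$ be large, and put $T=K^9$.

By (7.3) with $K_*=K$ and mass conservation, on $[0,T]$ we have
$$\|u(t)\|_{H^{1/2}}^2\lesssim K^{1/2},\qquad\|P_{>K}u(t)\|_{H^{1/2}}\lesssim e^{-\kappa\sqrt{\log K}}.\tag{8.1}$$
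In particular $\|F(u(t))\|_1=\|u(t)\|_3^3\lesssim K$. The interaction Morawetz inequality [CKSTT2] gives
$$\|u\|_{L^4([0,T])}^4\lesssim\|u_0\|_2^2\sup_{[0,T]}\|u\|_{\dot H^{1/2}}^2\lesssim K .$$
So some interval $J=[t_1-K^3,t_1]\subset[T/2,T]$ satisfies $\|u\|_{L^4(J)}^4\lesssim K^{-5}$.

For $t\ge t_1$ put
$$v(t)=P_{\le K}\big(e^{i(t-t_1)\Delta}u(t_1)-e^{it\Delta}u_0\big)=-i\int_0^{t_1}P_{\le K}e^{i(t-r)\Delta}F(u(r))\,dr .$$
Use the dispersive estimate for times before $J$, and Bernstein's inequality on $J$. This gives
$$\|v(t)\|_\infty\lesssim K\cdot K^{-3/2}+K^{9/4}|J|^{1/4}\|u\|_{L^4(J)}^3\lesssim K^{-1/2}.$$
Also, $v$ is a free wave of bounded mass, so it is bounded in $L^\infty_tL^2_x\cap L^{8/3}_tL^4_x$. By interpolation, $\|v\|_{S([t_1,\infty))}=o(1)$ as $K\to\infty$.

Recall the Strichartz estimate $\|e^{it\Delta}f\|_{S(\mathbb R)}\lesssim\|f\|_{\dot H^{1/2}}$. By compactness of the set of data, it gives $\|e^{it\Delta}u_0\|_{S([T/2,\infty))}=o(1)$. By (8.1), it also controls the free evolution of $P_{>K}u(t_1)$. Hence
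$$\|e^{i(t-t_1)\Delta}u(t_1)\|_{S([t_1,\infty))}=o(1).$$
As in [CW], the $L^{4/3}\to L^4$ dispersive estimate and the Hardy–Littlewood–Sobolev inequality now give
$$\|u\|_{S([t_1,t_2])}\le o(1)+C\|u\|_{S([t_1,t_2])}^3\qquad(t_2\ge t_1).$$
A continuity argument in $t_2$ completes Step 1.

**Step 2: convergence in $X_\kappa$.** Let $u$ now be the solution with data $u_0\in X_\kappa$. Fix $T$ so that $\|u\|_{S([T,\infty))}$ is small. On subintervals of $[T,\infty)$,
$$\|F(u)\|_{L^{8/5}_tL^{4/3}_x}\le\|u\|_S^2\|u\|_{L^{8/3}_tL^4_x}.$$
The Strichartz estimates then show that $u\in L^{8/3}([T,\infty);L^4)$ and that $e^{-it\Delta}u(t)$ converges in $L^2$.

The same estimates, applied to the difference of $u$ and a spatial translate, give
$$\sup_{t\ge T}\|u(t,\cdot+y)-u(t)\|_2\lesssim\|u(T,\cdot+y)-u(T)\|_2 .$$
Let $y$ run over the three coordinate vectors of length $1/M$. By Plancherel's theorem,
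$$M^2\omega(M)^{-1}\sup_{t\ge T}\|P_Mu(t)\|_2^2\lesssim d_M(u(T)).$$
The right side is summable in $M$. So the convergence of $e^{-it\Delta}u(t)$ holds in $X_\kappa$. Negative times follow by symmetry. ∎

## References

[Bo] J. Bourgain, *Scattering in the energy space and below for 3D NLS*, J. Anal. Math. 75 (1998).

[BPST] N. Burq, F. Planchon, J. Stalker, A. S. Tahvildar-Zadeh, *Strichartz estimates for the wave and Schrödinger equations with the inverse-square potential*, J. Funct. Anal. 203 (2003).

[Ca] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, AMS, 2003.

[CW] T. Cazenave, F. Weissler, *Rapidly decaying solutions of the nonlinear Schrödinger equation*, Comm. Math. Phys. 147 (1992).

[CKSTT1] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, *Almost conservation laws and global rough solutions to a nonlinear Schrödinger equation*, Math. Res. Lett. 9 (2002).

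[CKSTT2] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, *Global existence and scattering for rough solutions of a nonlinear Schrödinger equation on $\mathbb R^3$*, Comm. Pure Appl. Math. 57 (2004).

[DSZ] M. Deng, Y. Song, R. Zhang, *Bilinear estimates for Schrödinger equation with repulsive inverse-square potential and its application*, arXiv:2609.15183.

[D1] B. Dodson, *Global well-posedness for the defocusing, cubic, nonlinear Schrödinger equation when $n=3$ via a linear-nonlinear decomposition*, arXiv:0910.2260.

[D2] B. Dodson, *Global well-posedness and scattering for nonlinear Schrödinger equations with algebraic nonlinearity when $d=2,3$ and $u_0$ is radial*, Camb. J. Math. 7 (2019).

[D3] B. Dodson, *Global well-posedness for the defocusing, cubic nonlinear Schrödinger equation with initial data in a critical space*, arXiv:2004.09618.

[HHK] M. Hadac, S. Herr, H. Koch, *Well-posedness and scattering for the KP-II equation in a critical space*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009).

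[Ho] Y. Hong, *Global well-posedness of NLS with a rough potential below the energy norm*, arXiv:1301.0428.

[Ka] T. Kato, *Wave operators and similarity for some non-selfadjoint operators*, Math. Ann. 162 (1966).

[KT] M. Keel, T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998).

[KM] C. Kenig, F. Merle, *Scattering for $\dot H^{1/2}$ bounded solutions to the cubic, defocusing NLS in 3 dimensions*, Trans. Amer. Math. Soc. 362 (2010).

[RS] I. Rodnianski, W. Schlag, *Time decay for solutions of Schrödinger equations with rough and time-dependent potentials*, Invent. Math. 155 (2004).

[Su] Q. Su, *Global well-posedness and scattering for defocusing, cubic NLS in $\mathbb R^3$*, arXiv:1111.4021.

[SZ] Q. Su, Z. Zhao, *Global well-posedness and scattering for the three-dimensional defocusing cubic Schrödinger equation in $H^s$, $s>\frac12$*, arXiv:2609.24830.

[Ta] T. Tao, *On the asymptotic behavior of large radial data for a focusing non-linear Schrödinger equation*, Dyn. Partial Differ. Equ. 1 (2004).

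[Wa] J. Wang, *Global well-posedness and scattering for defocusing nonlinear Schrödinger equations on $\mathbb R^2$ at almost critical regularity*, arXiv:2612.17276.
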